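\documentclass[12pt]{amsart}

\title{On the rational homotopy type of multiplicity free Hamiltonian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
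\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathrm H}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{abstract}
Multiplicity free Hamiltonian manifolds are locally modeled on smooth affine spherical varieties, but need not have an invariant K\"ahler structure. We prove that they are nevertheless formal in the sense of rational homotopy theory, and so are their symplectic reductions by closed connected subgroups at regular values. We also express their cohomology ring and Betti numbers in terms of the faces of the moment polytope. The main tool is an explicit construction of every such manifold with rational moment polytope as a symplectic submanifold of a projective space.
\end{abstract}

\maketitle

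\section{Introduction}

The classification of multiplicity free Hamiltonian manifolds attaches a manifold to a polytope and a lattice, but says little about what that manifold looks like. In this paper we determine its rational homotopy type. We start with the classification, for which our reference is \cite{knop}.

Let $K$ be a compact connected Lie group with complexification $G$, weight lattice $\Lambda$ and dominant Weyl chamber $\ft^+\subset\fk^*$. A \emph{Hamiltonian $K$-manifold} will always be compact and connected. If $M$ is one, with moment map $\mu\colon M\to\fk^*$, we write $\psi(m)$ for the point of $\ft^+$ on the coadjoint orbit of $\mu(m)$. The image $\cP=\psi(M)$ is the \emph{moment polytope}. One calls $M$ \emph{multiplicity free} if $\dim M/K=\dim\cP$. The fibers of $\psi$ are then the $K$-orbits, and the generic isotropy group is encoded by a sublattice $\Lambda_M\subset\Lambda$ which spans the direction of $\cP$.

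Using a theorem of I.~Losev \cite{losev}, F.~Knop proved in \cite[Theorems 10.2 and 11.2]{knop} that \emph{a multiplicity free Hamiltonian $K$-manifold is determined by $(\cP,\Lambda_M)$, and that a pair $(\cP,\Lambda_0)$ occurs if and only if at each vertex $a$ the cone $\R_{\ge0}(\cP-a)$ and the lattice $\Lambda_0$ are generated by the weight monoid of a smooth affine spherical variety for the complexified stabilizer of $a$.} Lists of weight monoids, such as those of K.~Paulus, G.~Pezzini and B.~Van Steirteghem \cite{ppvs}, therefore produce many manifolds.

When $K$ is a torus, T.~Delzant's construction \cite{delzant} shows that $M$ is a projective toric variety, and its topology is well understood. For general $K$, existence is proved in \cite{knop} by showing that an obstruction group vanishes. Moreover, algebraic geometry does not apply to $M$ directly: C.~Woodward \cite{woodward} and Knop found examples with no invariant compatible complex structure, closely related to an example of S.~Tolman \cite{tolman}.

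Recall that a space is \textbf{formal} if its commutative differential graded algebra of rational polynomial forms is quasi-isomorphic to its cohomology ring. For a simply connected space this means that the ring determines the rational homotopy type. Compact K\"ahler manifolds are formal \cite{dgms}, while simply connected compact symplectic manifolds need not be \cite{bt, fm}. Our main result is the following.

\begin{theorem}\label{thm:formal}
Every multiplicity free Hamiltonian $K$-manifold $M$ is formal. More generally, let $H\subset K$ be a closed connected subgroup. Then the Borel construction $EH\times_H M$ is formal, and so is the symplectic reduction of $M$ by $H$ at any regular value of the moment map of $H$.
\end{theorem}

Our second result gives the ring. The isotropy groups of the points above the relative interior of a face $F$ of $\cP$ are all conjugate to one group $I_F$. It is a maximal compact subgroup of the stabilizer of a point in the closed orbit of the local model \cite[Section 2]{knop}. For faces $F\subset D$, the slice theorem gives a restriction map $\HH^*(BI_F)\to\HH^*(BI_D)$. We write $p_X$ for the Poincar\'e series of a space $X$.

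\begin{theorem}\label{thm:ring}
Let $M$ be a multiplicity free Hamiltonian $K$-manifold whose moment polytope $\cP$ has rational vertices.
\begin{enumerate}[(a)]
\item The ring $\HH_K^*(M)$ consists of the families $(u_a)\in\prod_a\HH^*(BI_a)$, indexed by the vertices of $\cP$, such that $u_a$ and $u_{a'}$ have the same image in $\HH^*(BI_F)$ for every edge $F=[a,a']$. The ring $\HH^*(M)$ is its quotient by the ideal generated by $\HH^{>0}(BK)$.
\item Summing over all faces of $\cP$, we have
\[
p_M=p_{BK}^{-1}\sum_F(-1)^{\dim F}p_{BI_F}.
\]
\end{enumerate}
\end{theorem}

Rationality can always be arranged by a small change of the symplectic form and moment map, see Lemma~\ref{lem:rational}.

Both theorems rest on an explicit model of $M$, given in Theorem~\ref{thm:model}. We construct projective spherical varieties $Z(t)$ in a fixed projective space, where $t$ has one coordinate for each simple root. In general none of them is $M$. We obtain $M$ by letting $t$ depend on the value of $\psi$.

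\begin{example}
Let $K=\SU(2)$ act diagonally on a product of two spheres of equal area. The local model at the vertex $0$ is the affine quadric $y_1^2+y_2^2+y_3^2=1$. Up to a Veronese embedding, $Z(t)$ is the surface $y_1^2+y_2^2+y_3^2=t^2z^2$ in $\PP^3$, and our model is
\[
y_1^2+y_2^2+y_3^2=(\eps\chi)^2z^2,
\]
where $\eps>0$ is small and $\chi$ is an invariant function equal to $1$ near $\psi^{-1}(0)$ and to $0$ far from it. Here one could also take $\chi=1$. In the non-K\"ahler examples no constant $\chi$ will do.
\end{example}

The paper is organized as follows. In Section~\ref{sec:affine} we choose the local models of all faces compatibly. In Section~\ref{sec:projective} we construct the projective model. In Section~\ref{sec:algebraic} we use it to replace $M$, and the level sets defining its reductions, by diagrams of algebraic varieties with the same cohomology. In Section~\ref{sec:formal} we show that the resulting mixed Hodge structures are pure and deduce the two theorems.

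Several special cases and ingredients were known. Formality of $M$ follows from \cite{dgms} when $M$ is K\"ahler, and from \cite{miller} when $\dim M\le6$. A criterion for the existence of an invariant K\"ahler structure is given in \cite{cpvs}. The equivariant cohomology of smooth projective spherical varieties was described by M.~Brion \cite{brion} in terms of torus fixed points, and that of regular embeddings in \cite{bdp} in terms of orbits. The degenerations we use are due to V.~Popov \cite{popov} and to V.~Alexeev and Brion \cite{ab}; a symplectic counterpart appears in \cite{hmm}. Cutting off a smoothing parameter is a familiar device in symplectic topology, see for instance \cite{sty}. The principle that purity implies formality goes back to \cite{dgms}; see \cite{ch} for a general treatment. Our contribution is to produce a pure algebraic model for manifolds that have no invariant K\"ahler structure.

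\subsection*{Notation}
We fix a maximal torus $T$ and a Borel subgroup $B$ of $G$ corresponding to $\ft^+$, and write $S$ for the set of simple roots. Faces are nonempty, and $F^\circ$ is the relative interior of $F$. We let $S_F$ be the set of $\alpha\in S$ whose wall contains $F$. It defines a Levi subgroup $L_F$ and opposite parabolic subgroups $P_F=U_FL_F\supset B$ and $P_F^-=U_F^-L_F$. If $F\subset D$, then $S_D\subset S_F$ and $P_D\subset P_F$. The simple module of highest weight $\gamma$ of a connected reductive group $L$ is $V_L(\gamma)$. It comes with a chosen highest weight vector. For a Levi subgroup $L'$, we identify $V_{L'}(\gamma)$ with the $L'$-submodule generated by that vector. Varieties are complex and may be reducible. Cohomology has rational coefficients.

\section{Smooth affine spherical varieties}\label{sec:affine}

From now on $M$ is a multiplicity free Hamiltonian $K$-manifold. We first normalize its polytope.

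\begin{lemma}\label{lem:rational}
After an arbitrarily small change of the symplectic form and the moment map, $M$ is still multiplicity free and the vertices of $\cP$ lie in $\Lambda\otimes\Q$.
\end{lemma}

\begin{proof}
Add a small equivariantly closed $2$-form to make the class in $\HH^2_K(M;\R)$ rational. For any Hamiltonian $K$-manifold, $\dim\cP$ is $\rk K$ minus the rank of the generic isotropy group. Hence $M$ stays multiplicity free.

Let $a=\mu(m)$ be a vertex. By the local normal form, every element of $(\fk_a^*)^{K_a}$ vanishing on $\fk_m$ lies in the tangent cone to $\cP$ at $a$. This cone contains no line, so $a$ is determined by $a|_{\fk_m}$. That restriction is the image of our class in $\HH^2_K(Km;\R)$, and is rational.
\end{proof}

We assume that $\cP$ is rational. For each face $F$ choose a rational point $a_F\in F^\circ$ and put
\[
C_F=\R_{\ge0}(\cP-a_F),\qquad \Gamma_F=C_F\cap\Lambda_M.
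\]
After multiplying the symplectic form by a suitable positive integer, all $a_F$ lie in a single coset of $\Lambda_M$ in $\Lambda$. Let $A$ be the intersection of $\cP$ with this coset. After a further multiplication,
\begin{equation}\label{eq:generate}
A-a_F\text{ generates the monoid }\Gamma_F\text{ for every face }F.
\end{equation}

We now describe the local models as in \cite{ab}. Put $R_F=\bigoplus_{\gamma\in\Gamma_F}V_{L_F}(\gamma)$, with highest weight vectors $e_\gamma$.

\begin{definition}
A \textbf{law} on $R_F$ is an $L_F$-equivariant commutative and associative multiplication $m$ with $e_\gamma e_{\gamma'}=e_{\gamma+\gamma'}$. Its \textbf{tails} are the elements $\gamma+\gamma'-\nu\in\N S_F$ for which the component
\[
m_{\gamma\gamma'}^\nu\colon V_{L_F}(\gamma)\otimes V_{L_F}(\gamma')\to V_{L_F}(\nu)
\]
is nonzero. They generate the \textbf{root monoid} of $m$. The law is \textbf{smooth} if $\Spec(R_F,m)$ is smooth.
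\end{definition}

For every law, $\Spec(R_F,m)$ is an affine spherical $L_F$-variety with weight monoid $\Gamma_F$, and all such varieties arise in this way \cite{popov, ab}. For $t\in\C^S$ and $\sigma=\sum n_\alpha\alpha\in\N S$, write $t^\sigma=\prod t_\alpha^{n_\alpha}$. Multiplying each $m_{\gamma\gamma'}^\nu$ by $t^{\gamma+\gamma'-\nu}$ gives a new law $t\cdot m$.

We need three known results.

\begin{theorem}\label{thm:known}
Let $L$ be a connected reductive group.
\begin{enumerate}[(a)]
\item \textup{(\cite{losev})} Smooth affine spherical $L$-varieties with the same weight monoid are equivariantly isomorphic.
\item \textup{(\cite{acf})} The root monoid of an affine spherical $L$-variety is free.
\item \textup{(Local structure theorem, \cite{blv})} Let $f$ be a highest weight vector which is either a function on an affine $L$-variety or a linear form on the projective space of an $L$-module. Let $U$ be the unipotent radical of the stabilizer of $\C f$ and $\Omega=\{f\ne0\}$. Then $\Omega\to\Omega/U:=\Spec\C[\Omega]^U$ is a trivial principal $U$-bundle.
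\end{enumerate}
\end{theorem}

Let $F\subset D$ be faces and $\theta=a_D-a_F$. Then $\Gamma_D=\Gamma_F+\Z\theta$, and the stabilizer of $\C e_\theta$ in $L_F$ is $P_D\cap L_F$. For any law $m$ on $R_F$ we therefore have
\begin{equation}\label{eq:localize}
R_F^{\,U_D\cap L_F}[e_\theta^{-1}]=R_D.
\end{equation}
This defines a law $m|_D$ on $R_D$. The operation $m\mapsto m|_D$ is transitive and commutes with $m\mapsto t\cdot m$.

\begin{lemma}\label{lem:tails}
The tails of $m|_D$ are the tails of $m$ that lie in $\N S_D$. If $m$ is smooth, then so is $m|_D$.
\end{lemma}

\begin{proof}
The subspace $V_{L_D}(\gamma)\otimes V_{L_D}(\gamma')$ of $V_{L_F}(\gamma)\otimes V_{L_F}(\gamma')$ is the sum of the weight spaces with weights in $\gamma+\gamma'-\N S_D$. So only tails in $\N S_D$ occur in $R_F^{\,U_D\cap L_F}$. All of these do occur, because a nonzero $m_{\gamma\gamma'}^\nu$ is nonzero on the weight space of weight $\nu$. Inverting the $L_D$-eigenvector $e_\theta$ creates no new tails. The second assertion follows from Theorem~\ref{thm:known}(c).
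\end{proof}

\begin{proposition}\label{prop:compatible}
There are smooth laws $m_F$ on the modules $R_F$ such that $m_F|_D=m_D$ whenever $F\subset D$.
\end{proposition}

\begin{proof}
Smooth laws $m'_F$ exist at the vertices by Knop's theorem, and then for all faces by Lemma~\ref{lem:tails}. By Theorem~\ref{thm:known}(a), two smooth laws on $R_F$ are related by a module automorphism. It acts on the $e_\gamma$ through a character of $\Lambda_M$. Hence the smooth laws form one orbit of $(\C^\times)^S$.

Let $\Sigma_F$ be the basis of their common root monoid, which exists by Theorem~\ref{thm:known}(b). Its elements are linearly independent and are themselves tails. It follows that the torus $(\C^\times)^{\Sigma_F}$, with coordinates $t^\sigma$, acts simply transitively on the smooth laws. By Lemma~\ref{lem:tails},
\[
\Sigma_D=\Sigma_F\cap\N S_D\qquad\text{for }F\subset D.
\]
For $\sigma\in\bigcup_F\Sigma_F$, let $E_\sigma$ be the intersection of $\cP$ with the walls of all simple roots occurring in $\sigma$. It is a face. The displayed formula shows that $\sigma\in\Sigma_F$ if and only if $F\subset E_\sigma$.

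Write $m'_F|_D=c_{FD}\cdot m'_D$ with $c_{FD}\in(\C^\times)^{\Sigma_D}$. Transitivity gives
\[
c_{FE_\sigma}(\sigma)=c_{FD}(\sigma)\,c_{DE_\sigma}(\sigma)\qquad\text{for }\sigma\in\Sigma_D.
\]
Put $b_F(\sigma)=c_{FE_\sigma}(\sigma)^{-1}$. Then the laws $m_F=b_F\cdot m'_F$ have the required property.
\end{proof}

We fix such a family $(m_F)$ for the rest of the paper.

\section{A projective model}\label{sec:projective}

\subsection{A family of projective spherical varieties}
Let $V=\bigoplus_{\lambda\in A}V_G(\lambda)$, with highest weight vectors $f_\lambda$. Let $\PP$ be the space of lines in $V^*$, and put $\Omega_F=\{f_{a_F}\neq0\}\subset\PP$. This open set is $P_F$-stable and is a trivial principal $U_F$-bundle over $\Omega_F/U_F$.

Let $\A_F=\C^{S_F}$, regarded as a coordinate subspace of $\C^S$. The varieties $X_F(t)=\Spec(R_F,t\cdot m_F)$ are the fibers of a family
\[
\cX_F=\Spec(\C[\A_F]\otimes R_F)\longrightarrow\A_F.
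\]
Consider the linear map
\begin{equation}\label{eq:embed}
V\longrightarrow V^{U_F}=\bigoplus_{\lambda\in A}V_{L_F}(\lambda)\longrightarrow R_F,\qquad f_\lambda\mapsto e_{\lambda-a_F}.
\end{equation}
The first arrow is the $L_F$-equivariant projection, and the second is the twist by the character $-a_F$ of $L_F$. By \eqref{eq:generate}, the image generates $R_F$ for every law. We obtain an $L_F$-equivariant closed embedding $\cX_F\subset\A_F\times\Omega_F$ whose image is fixed pointwise by $U_F^-$. For $F\subset D$ define
\[
Z_F(t)=\overline{G\cdot X_F(t)}\subset\PP,\qquad
\cZ_F=\overline{G\cdot\cX_F}\subset\A_F\times\PP,\qquad
\cY_{FD}=\cZ_F\cap(\A_F\times\Omega_D).
\]
As $U_FP_F^-$ is dense in $G$, the sets $U_F\cdot X_F(t)$ and $U_F\cdot\cX_F$ are dense in $Z_F(t)$ and $\cZ_F$.

\begin{lemma}\label{lem:family}
Let $F\subset D$ be faces.
\begin{enumerate}[(a)]
\item Let $h\in\operatorname{Sym}^nV$, $n>0$, be a $B$-eigenvector of weight $nx$ which is not identically zero on $\cZ_F$. Then $x\in a_F+C_F$. If $x\in D^\circ$, there are a polynomial $p$ and positive integers $k,n_\lambda$ such that
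\[
h^k=p(t)\prod_{\lambda\in A\cap D}f_\lambda^{n_\lambda}\quad\text{on }\cZ_F.
\]
In particular, $\cY_{FD}\subset\cY_{FD'}$ when $F\subset D'\subset D$.
\item The fiber of $\cY_{FD}$ over $t$ is $Z_F(t)\cap\Omega_D$. The coordinates $t_\alpha$ and the functions in $V^{U_D}/f_{a_D}$ induce an isomorphism
\[
\cY_{FD}/U_D\cong\cX_D\times\C^{S_F\setminus S_D}.
\]
\item If $t\in\A_D$, then $Z_F(t)=Z_D(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By density, the restriction of $h$ to $\cZ_F$ is determined by that of $h/f_{a_F}^n$ to $\cX_F$. The latter is a polynomial in $t$ times $e_{n(x-a_F)}$. This proves the first claim. If $x\in D^\circ$, write $knx=\sum_{\lambda\in A\cap D}n_\lambda\lambda$ with positive integers $n_\lambda$ of sum $kn$. The formula then holds on $\cX_F$, and hence on $\cZ_F$. For the last claim take $h=f_{a_D}$.

(b) The ring $\C[\cX_F]$ is generated by restrictions of $U_F$-invariant functions. So $\cX_F\to\A_F\times\Omega_F/U_F$ is a closed embedding, and $U_F\cdot\cX_F$ is closed in $\A_F\times\Omega_F$. By density it equals $\cY_{FF}$. The same argument applies to each fiber, which settles the case $D=F$. In general, (a) shows that $\cY_{FD}$ is the open subset of $\cY_{FF}$ where $f_{a_D}/f_{a_F}\ne0$. Now apply \eqref{eq:localize} and Proposition~\ref{prop:compatible}.

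(c) Give a vector of weight $\gamma-\sum n_\alpha\alpha$ in $V_{L_F}(\gamma)$ the degree $\sum_{\alpha\notin S_D}n_\alpha$. All tails of $t\cdot m_F$ lie in $\N S_D$, so this is a nonnegative algebra grading of $R_F$. Its part of degree zero is $R_F^{\,U_D\cap L_F}\subset R_D$. Projection onto it is therefore an algebra homomorphism $R_F\to R_D$. It intertwines the maps \eqref{eq:embed} for $F$ and $D$ up to the unit $e_{a_D-a_F}$. Thus $X_D(t)\subset X_F(t)$ in $\PP$, and $Z_D(t)\subset Z_F(t)$. Both varieties are irreducible, and by (b) both have dimension $\dim U_D+\dim X_D(t)$.
\end{proof}

If $t\in\bigcup_F\A_F$, there is a largest face $F$ with $t\in\A_F$. By (c), we may therefore write $Z(t)$ for $Z_F(t)$.

\subsection{Moment maps}
Choose a $K$-invariant Hermitian product on $V$. We use the letters $\mu$ and $\psi$ also for $\PP$ with its Fubini--Study form, normalized so that the lowest weight line of $V_G(\lambda)^*$ has moment $\lambda$. With this convention, $x\in D^\circ$ defines a K\"ahler form on $G/P_D$ with moment map $kP_D\mapsto-k\cdot x$, for $k\in K$. We recall two facts.

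\begin{theorem}[{\cite[Theorem 2.1]{gs}}]\label{thm:gs}
Let $Y\subset\PP$ be a $B$-stable irreducible closed subvariety. Then $\mu(Y)\cap\ft^+$ is a rational convex polytope. Its rational points are the $x$ for which some $B$-eigenvector in $\operatorname{Sym}^nV$ of weight $nx$, with $n>0$, is not identically zero on $Y$.
\end{theorem}

\begin{theorem}[\cite{kirwan, lerman, grs}]\label{thm:kn}
Let a compact group $H$ act holomorphically on a compact K\"ahler manifold, with moment map $\phi$. Call a point \textbf{semistable} if the closure of its $H^\C$-orbit meets $\phi^{-1}(0)$.
\begin{enumerate}[(a)]
\item The semistable set has a deformation retraction onto $\phi^{-1}(0)$ which preserves every closed $H^\C$-stable subset.
\item A point $z$ is semistable if and only if $\lim_{s\to\infty}\langle\phi(z_s),\xi\rangle\ge0$ for all $\xi\in\fh$, where $z_s$ is the gradient trajectory of $\langle\phi,\xi\rangle$ through $z$.
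\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:moment}
Let $F\subset D$ be faces, $t\in\A_F$ and $x\in D^\circ$.
\begin{enumerate}[(a)]
\item Let $(t,v)\in\cZ_F$. Then $\psi(v)\in a_F+C_F$. Moreover, $x\in\mu(\overline{P_Dv})$ if and only if $v\in\Omega_D$.
\item The set $Z(t)\cap\mu^{-1}(x)$ is contained in $Z(t)\cap\Omega_D$, and the inclusion is a weak homotopy equivalence. In particular, this set is nonempty and connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\Delta=\mu(\overline{P_Dv})\cap\ft^+$. Theorem~\ref{thm:gs} and Lemma~\ref{lem:family}(a) give $\Delta\subset a_F+C_F$. Applied to a $K$-translate of $v$, this proves the first claim.

If $v\in\Omega_D$, then $f_\lambda(v)\ne0$ for all $\lambda\in A\cap D$, and so $D\subset\Delta$. Conversely, suppose $x\in\Delta$. Near $x$, the sets $\cP$ and $a_F+C_F$ coincide. Hence a rational point of $\Delta$ close to $x$ lies in the relative interior of a face containing $D$. By Lemma~\ref{lem:family}(a) for that face, $f_{a_D}$ is not identically zero on $P_Dv$. Since it is a $P_D$-eigenvector, $v\in\Omega_D$.

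(b) Equip $\PP\times G/P_D$ with the K\"ahler form given by $x$. The zero level of the moment map in the closed $G$-stable subset $Z(t)\times G/P_D$ is
\[
K\times_{K_x}\bigl(Z(t)\cap\mu^{-1}(x)\bigr).
\]
The closure of the $G$-orbit of $(v,P_D)$ is $G\times^{P_D}\overline{P_Dv}$. So by (a) the semistable set is $G\times^{P_D}(Z(t)\cap\Omega_D)$. The inclusion of the first set in the second is a homotopy equivalence by Theorem~\ref{thm:kn}(a). It is a map of fiber bundles over $G/P_D$, hence a weak equivalence on fibers.
\end{proof}

\subsection{Gluing}\label{subsec:gluing}
Fix the barycentric subdivision of some triangulation of $\cP$. For a vertex $b$ of this subdivision, let $\beta_b\colon\cP\to[0,1]$ be its barycentric coordinate. For a simplex $c$, the faces of $\cP$ containing a vertex of $c$ in their relative interior form a chain. We call the smallest $E(c)$ and the largest $D(c)$. Then $c^\circ\subset D(c)^\circ$.

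Fix $\delta$ with $0<\delta<1/(\dim\cP+1)$. For $\alpha\in S$, choose a smooth $K$-invariant function $\chi_\alpha\colon\fk^*\to[0,1]$ such that
\begin{align*}
\chi_\alpha&=1\text{ near }\{x\in\cP:\beta_b(x)\ge\delta\text{ for some vertex $b$ on the wall of }\alpha\},\\
\chi_\alpha&=0\text{ near }\{x\in\cP:\beta_b(x)=0\text{ for all vertices $b$ on the wall of }\alpha\}.
\end{align*}
This is possible because the two sets are compact and disjoint. Near each point of $c^\circ$ we then have
\begin{equation}\label{eq:chi}
\chi_\alpha=1\quad(\alpha\in S_{D(c)}),\qquad \chi_\alpha=0\quad(\alpha\notin S_{E(c)}).
\end{equation}
Write $\chi=(\chi_\alpha)_{\alpha\in S}$, and abbreviate $\chi(\mu(v))$ to $\chi(v)$ for $v\in\PP$. For $0<\eps\le1$ define
\[
M_\eps=\{v\in\PP:\psi(v)\in\cP\text{ and }v\in Z(\eps\chi(v))\}.
\]

\begin{theorem}\label{thm:model}
For sufficiently small $\eps$, the set $M_\eps$ is a compact symplectic submanifold of $\PP$, isomorphic to $M$ as a Hamiltonian $K$-manifold.
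\end{theorem}

\begin{proof}
Let $x_0\in c^\circ$, and put $E=E(c)$ and $D=D(c)$. Choose a compact neighborhood $Q$ of $x_0$ in $\ft^+$ so small that \eqref{eq:chi} holds on $Q$, and that each point of $Q\cap(a_E+C_E)$ lies in the relative interior of a face of $\cP$ containing $D$. The set
\[
\mathcal C=\{(t,v)\in\cZ_E:|t_\alpha|\le1\text{ for all }\alpha,\ \mu(v)\in Q\}
\]
is compact. By Lemmas~\ref{lem:moment}(a) and~\ref{lem:family}(a) it lies in $\cY_{ED}$. Using Lemma~\ref{lem:family}(b), we get
\[
M_\eps\cap\psi^{-1}(Q)=\{v:(\eps\chi(v),v)\in K\cdot\mathcal C\}.
\]
Finitely many such neighborhoods cover $\cP$ with their interiors. So $M_\eps$ is compact, and it suffices to prove smoothness and nondegeneracy at points $v\in M_\eps$ with $\mu(v)$ in the interior of $Q$.

By Lemma~\ref{lem:family}(b), $\cY_{ED}\cong U_D\times\cX_D\times\C^{S_E\setminus S_D}$. For $\alpha\in S_E\setminus S_D$, translation in the last factor defines an algebraic vector field $(\partial/\partial t_\alpha,\xi_\alpha)$ on $\cY_{ED}$, with $\xi_\alpha$ tangent to $\PP$. \emph{The norms of the $\xi_\alpha$ are bounded on $\mathcal C$, which does not depend on $\eps$.} All estimates below are therefore uniform in $v$ and $\eps$.

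Let $\cY'\subset\cY_{ED}$ be the subset where $t_\alpha=\eps$ for all $\alpha\in S_D$. It is a complex manifold, since $m_D$ is a smooth law. Near $v$, the graph of $\eps\chi$ over $M_\eps$ is defined in $\cY'$ by the equations
\[
t_\alpha-\eps\chi_\alpha=0\qquad(\alpha\in S_E\setminus S_D).
\]
On the complex span of our vector fields, the differential of these equations is $\mathrm{Id}+O(\eps)$. For small $\eps$, the graph is thus a submanifold of the same dimension as $Z(t)$, where $t=\eps\chi(v)$. So is $M_\eps$.

Each $\eta\in T_vM_\eps$ can be written as
\[
\eta=\eta_0+\eps\sum_{\alpha\in S_E\setminus S_D}d\chi_\alpha(\eta)\,\xi_\alpha,\qquad\eta_0\in T_vZ(t).
\]
Hence $\eta\mapsto\eta_0$ is an isomorphism onto a complex subspace of $T_v\PP$, and $|\eta-\eta_0|\le O(\eps)|\eta|$. If $\eta'$ corresponds to $i\eta_0$, the Fubini--Study form $\omega$ satisfies $|\omega(\eta,\eta')|\ge(1-O(\eps))|\eta_0|^2$. So $M_\eps$ is symplectic for small $\eps$.

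By Lemma~\ref{lem:moment}(b), the map $\psi\colon M_\eps\to\cP$ is surjective with connected fibers. Thus $M_\eps$ is connected and has moment polytope $\cP$.

Finally, the subdivision has a vertex in $\cP^\circ$. Above a neighborhood of it, \eqref{eq:chi} shows that $M_\eps$ is an open subset of $G\cdot X_\cP=K\cdot X_\cP$, where $X_\cP=\Spec\C[\Lambda_M]$. The points of $X_\cP$ are represented by sums of nonzero lowest weight vectors, one for each $\lambda\in A$. Their moments lie in $\cP^\circ$, and their stabilizer in $K$ is the common kernel of the characters in $\Lambda_M$ on $K\cap L_\cP$. So $M_\eps$ is multiplicity free, with lattice $\Lambda_M$. Knop's uniqueness theorem gives $M_\eps\cong M$.
\end{proof}

\begin{remark}
The construction of $M_\eps$ uses only the pair $(\cP,\Lambda_M)$ and the smooth local models. For rational polytopes it therefore makes the existence part of \cite[Theorem 11.2]{knop} explicit.
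\end{remark}

\section{An algebraic model for the homotopy type}\label{sec:algebraic}

Let $H\subset K$ be a closed connected subgroup, and assume that $0$ is a regular value of its moment map on $M$. Let $N=\mu^{-1}(\fh^\perp)\subset M$ be the zero level. If $H$ is trivial, then $N=M$. Our aim is to cover $N$ by open sets which, together with their intersections, map compatibly to algebraic varieties with the same cohomology.

For $x\in\ft^+$ let $P_x\supset B$ be the corresponding parabolic subgroup, so that $P_x=P_D$ if $x\in D^\circ$. Let $O_x\subset G/P_x$ be the set of points which are semistable for $H$, with respect to the K\"ahler form given by $x$. The following finiteness statement is standard in the variation of quotients, cf.\ \cite{dh}.

\begin{lemma}\label{lem:cones}
For $z\in G/B$, the set of $x\in\ft^+$ such that $z$ maps into $O_x$ is a closed rational polyhedral cone. Only finitely many cones arise.
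\end{lemma}

\begin{proof}
We may assume that a Cartan subalgebra $\ft_H$ of $\fh$ lies in the Lie algebra of $T\cap K$. By Theorem~\ref{thm:kn}(b), we have to test the points $hz$, $h\in H$, against all $\xi\in\ft_H$. Let $\xi$ range over a closed Weyl chamber of $K$. Then the limit in that criterion is $-\langle wx,\xi\rangle$, where the Weyl group element $w$ is determined by the Bruhat cell of $hz$ for this chamber. It suffices to test finitely many rational generators of the intersection of each chamber with $\ft_H$. All the resulting inequalities belong to one finite list.
\end{proof}

In Section~\ref{subsec:gluing} we now start from a rational triangulation in which the intersections of $\cP$ with these cones are subcomplexes. We fix a small $\eps$ and identify $M$ with $M_\eps$.

For a simplex $c$, the set $O_x$ is independent of $x\in c^\circ$; call it $O_c$. It is Zariski open, because for rational $x$ it is the semistable set of geometric invariant theory \cite{kirwan}. If $c'\subset c$, the projection $G/P_{D(c)}\to G/P_{D(c')}$ maps $O_c$ into $O_{c'}$, since the cones are closed.

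\begin{definition}
Let $c$ be a simplex and $F$ a face of $D=D(c)$. We put
\begin{align*}
\cT_F&=\Bigl\{t\in\bigcup_{E\subset F}\A_E:t_\alpha=\eps\text{ for all }\alpha\in S_F\Bigr\},\\
Y(F,D)&=\{(t,v)\in\cT_F\times\Omega_D:v\in Z(t)\},\\
W(F,c)&=\{(t,v,gP_D):gP_D\in O_c,\ (t,g^{-1}v)\in Y(F,D)\},
\end{align*}
and $W_c=W(E(c),c)$.
\end{definition}

By Lemma~\ref{lem:family}(b), $Y(F,D)$ is a finite union of closed subvarieties of $\cT_F\times\Omega_D$. Hence $W(F,c)$ is an $H^\C$-variety, and is a fiber bundle over $O_c$ with fiber $Y(F,D)$.

If $c'\subset c$, then $E(c)\subset E(c')\subset D(c')\subset D(c)$ and $\cT_{E(c)}\subset\cT_{E(c')}$. By Lemma~\ref{lem:family}(a), the projection of flag varieties induces an equivariant morphism $W_c\to W_{c'}$. These morphisms form a commutative diagram.

Suppose $v\in N$ and $\mu(v)=k\cdot x$, where $x$ lies in the open star of $c$ and $\eps\chi(x)\in\cT_F$. We set
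\[
j(v)=(\eps\chi(x),\,v,\,kP_{D(c)}).
\]
This is well defined and continuous, because $K_x\subset P_{D(c)}$ and $K\times\ft^+\to\fk^*$ is proper. It is also $H$-equivariant. We have $j(v)\in W(F,c)$. Indeed, $k^{-1}v\in\Omega_{D(c)}$ by Lemmas~\ref{lem:moment}(b) and~\ref{lem:family}(a), and $kP_x\in O_x$ because $k\cdot x\in\fh^\perp$.

\begin{lemma}\label{lem:fiber}
Let $x\in c^\circ$ with $\eps\chi(x)\in\cT_F$, and put $N_x=N\cap\psi^{-1}(x)$. Then $j\colon N_x\to W(F,c)$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Put $D=D(c)$ and $t=\eps\chi(x)$. On $\cT_F$ the coordinates indexed by $S_D$ are constant. So Lemma~\ref{lem:family}(b) gives a continuous bijection
\[
Y(F,D)/U_D\longrightarrow\cT_F\times X_D(t).
\]
It is an isomorphism over each of the finitely many closed sets $\cT_F\cap\A_E$, $E\subset F$, and is therefore a homeomorphism. The space $\cT_F$ is a union of affine spaces with a common point, and so it is contractible. Hence the inclusion of the fiber $Z(t)\cap\Omega_D$ in $Y(F,D)$ is a homotopy equivalence. By Lemma~\ref{lem:moment}(b), the map $Z(t)\cap\mu^{-1}(x)\to Y(F,D)$ is a weak equivalence.

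Now $N_x$ is a bundle with fiber $Z(t)\cap\mu^{-1}(x)$ over the zero level of $H$ in $G/P_D$. The map $j$ covers the inclusion of this zero level in $O_c$, which is a homotopy equivalence by Theorem~\ref{thm:kn}(a). Thus $j$ is a weak equivalence on the base and on the fibers.
\end{proof}

For a simplex $c$, put
\[
\cU_c=\{x\in\cP:\beta_b(x)>\delta\text{ for all vertices $b$ of }c\},\qquad N_c=N\cap\psi^{-1}(\cU_c).
\]
The sets $\cU_b$ attached to the vertices cover $\cP$, and their nonempty intersections are the $\cU_c$. By the choice of $\chi$ we have $\eps\chi(\cU_c)\subset\cT_{E(c)}$. So $j$ defines maps $j_c\colon N_c\to W_c$, compatible with the inclusions $N_c\subset N_{c'}$ and the morphisms $W_c\to W_{c'}$.

\begin{proposition}\label{prop:compare}
Each map $j_c\colon N_c\to W_c$ induces an isomorphism in cohomology.
\end{proposition}

\begin{proof}
The map $\psi\colon N\to\cP$ is proper, so the sheaf $R^q\psi_*\Q$ has stalks $\HH^q(N_x)$. For every simplex $d$, formula \eqref{eq:chi} gives $\eps\chi(d^\circ)\subset\cT_{D(d)}$. We thus have a single map $N\cap\psi^{-1}(d^\circ)\to W(D(d),d)$, which is a weak equivalence on every fiber of $\psi$ by Lemma~\ref{lem:fiber}. It follows that $R^q\psi_*\Q$ is constant on $d^\circ$.

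Let $x_c$ be the barycenter of $c$. The set $\cU_c$ is the image of the open star of $c$ under a homothety with center $x_c$, which respects the open simplices. A sheaf which is constant on open simplices therefore has no higher cohomology on $\cU_c$, and its sections there are its stalk at $x_c$ \cite[Proposition 8.1.4]{ks}. The Leray spectral sequence gives $\HH^*(N_c)\cong\HH^*(N_{x_c})$. Lemma~\ref{lem:fiber} with $F=E(c)$ and $x=x_c$ completes the proof.
\end{proof}

\section{Formality and cohomology}\label{sec:formal}

By \cite[Section 8.3]{deligne}, the cohomology of a simplicial variety has a functorial mixed Hodge structure, compatible with products and with the spectral sequence of the simplicial degree. We call it \textbf{pure Tate} if $\HH^{2k+1}=0$ and $\HH^{2k}$ has type $(k,k)$ for all $k$. The classifying space of a linear algebraic group has this property \cite[Section 9.1]{deligne}. We include the short proof of the case of ``purity implies formality'' that we need.

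\begin{lemma}\label{lem:purity}
The realization of a connected simplicial variety with pure Tate cohomology is formal.
\end{lemma}

\begin{proof}
By \cite{navarro}, its complex polynomial forms are quasi-isomorphic to a commutative differential graded algebra $\mathcal A$ with a multiplicative decreasing filtration $\mathsf F$. This filtration is finite in each degree, is strictly compatible with the differential, and induces the Hodge filtration. One obtains $\mathcal A$ by applying the Thom--Whitney construction to the logarithmic forms on a smooth simplicial resolution as in \cite{deligne}.

Strictness allows us to contract $\mathcal A$ onto its cohomology by maps preserving $\mathsf F$. The transferred $C_\infty$-operations $\mu_r$ \cite{cg} then preserve $\mathsf F$ and have degree $2-r$. With $k=k_1+\dots+k_r$, we get
\[
\mu_r(\HH^{2k_1},\dots,\HH^{2k_r})\subset\mathsf F^k\HH^{2k+2-r}=0\qquad\text{for }r\ge3.
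\]
So $\mathcal A$ is formal. The cohomology has finite type, and formality descends from $\C$ to $\Q$ \cite{hs}.
\end{proof}

We keep the setting of Section~\ref{sec:algebraic}. Let $W_\bullet$ be the simplicial variety whose term in degree $n$ is the disjoint union of the $W_{\{b_0,\dots,b_n\}}$, over all tuples $(b_0,\dots,b_n)$ of vertices spanning a simplex, repetitions allowed. The same construction applied to the $N_c$ gives the \v Cech nerve $N_\bullet$ of an open cover of $N$. Its realization is homotopy equivalent to $N$ \cite{segal}. By Proposition~\ref{prop:compare}, the $H$-equivariant maps
\begin{equation}\label{eq:zigzag}
N\longleftarrow|N_\bullet|\longrightarrow|W_\bullet|
\end{equation}
induce isomorphisms in cohomology. Since $H\to H^\C$ is a homotopy equivalence, $EH\times_HN$ is linked by cohomology isomorphisms to the realization of the simplicial variety $(H^\C)^\bullet\times W_\bullet$. In particular, $\HH^*_H(N)$ acquires a mixed Hodge structure.

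Let $\widehat W(F,c)$, $\widehat W_c$ and $\widehat W_\bullet$ be the objects obtained with the same triangulation and the trivial subgroup, that is, without the condition of semistability. They carry an action of $G$, and the maps $j$ to them are $K$-equivariant. So $\HH^*_K(M)$ and $\HH^*_H(M)$ also acquire mixed Hodge structures. The restriction $\HH^*_H(M)\to\HH^*_H(N)$ is induced by the open embedding $W_\bullet\subset\widehat W_\bullet$.

\begin{proposition}\label{prop:pure}
The mixed Hodge structures on $\HH^*_G(\widehat W_c)$, $\HH^*_K(M)$, $\HH^*_H(M)$ and $\HH^*_H(N)$ are pure Tate.
\end{proposition}

\begin{proof}
Let $m\in\psi^{-1}(x_c)$, with isotropy group $I$. Then $I^\C$ fixes $j(m)$, and the fiber $\psi^{-1}(x_c)=K/I$ maps to $\widehat W_c$ by a weak equivalence. So $\HH^*_G(\widehat W_c)\to\HH^*(BI^\C)$ is an isomorphism of mixed Hodge structures. This proves the first case.

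The torus $T\cap K$ has finitely many fixed points in $M$. Indeed, $\psi$ takes finitely many values on its fixed set, and each $K$-orbit contains finitely many fixed points. By Kirwan's injectivity theorem \cite{kirwan}, a class in $\HH^*_K(M)$ is determined by its restrictions to these points. Therefore
\[
\HH^*_K(M)\longrightarrow\bigoplus_b\HH^*_K(\psi^{-1}(\cU_b))=\bigoplus_b\HH^*_G(\widehat W_b)
\]
is injective, and $\HH^*_K(M)$ is pure Tate.

The maps $\HH^*_K(M)\to\HH^*(M)$ and $\HH^*_H(M)\to\HH^*_H(N)$ are surjective \cite[Section 5]{kirwan}. By the Leray--Hirsch theorem, both arrows in
\[
\HH^*_K(M)\otimes\HH^*(BH)\longrightarrow\HH^*_H(M)\longrightarrow\HH^*_H(N)
\]
are then surjective. They are morphisms of mixed Hodge structures, which proves the last two cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
The Borel construction depends only on the action, so we may assume by Lemma~\ref{lem:rational} that $\cP$ is rational. Then $EH\times_HM$ is formal by Proposition~\ref{prop:pure} and Lemma~\ref{lem:purity}, applied to $(H^\C)^\bullet\times\widehat W_\bullet$. This argument does not involve $N$ and needs no regularity assumption. Taking $H$ trivial shows that $M$ is formal.

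Now let $\zeta\in\fh^*$ be a regular value in the image of the moment map. The product of $M$ with the coadjoint orbit of $-\zeta$ is a multiplicity free Hamiltonian $(K\times H)$-manifold. Its reduction at $0$ by the diagonal copy of $H$ is the reduction of $M$ at $\zeta$. So we may assume $\zeta=0$.

By Ehresmann's theorem, a small perturbation as in Lemma~\ref{lem:rational} does not change the $H$-manifold $N$. Hence $EH\times_HN$ is formal, by \eqref{eq:zigzag}, Proposition~\ref{prop:pure} and Lemma~\ref{lem:purity}. As $H$ acts on $N$ with finite stabilizers, $EH\times_HN\to N/H$ is an isomorphism in rational cohomology. Thus $N/H$ is formal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
The cover of $M$ by the sets $\psi^{-1}(\cU_b)$ gives a spectral sequence of mixed Hodge structures
\[
E_1^{p,q}=\bigoplus_{\dim c=p}\HH^q_G(\widehat W_c)=\bigoplus_{\dim c=p}\HH^q(BI_{D(c)})\ \Longrightarrow\ \HH^{p+q}_K(M).
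\]
By Proposition~\ref{prop:pure}, row $q$ has weight $q$, so the sequence degenerates at $E_2$. The abutment has weight $p+q$, so $E_2^{p,q}=0$ for $p>0$. In other words, $E_1^{\bullet,q}$ is a resolution of $\HH^q_K(M)$.

It follows that $\HH^*_K(M)$ is the ring of global sections of the sheaf on $\cP$ associated with $\cU\mapsto\HH^*_K(\psi^{-1}(\cU))$. The variety $\widehat W(D(c),c)$ depends only on the face $D(c)$. So by Lemma~\ref{lem:fiber} this sheaf is constant on each $F^\circ$, with value $\HH^*(BI_F)$. A global section is thus a family $(u_F)$, indexed by all faces and compatible with restriction. The edge graph of every face is connected, so such a family is the same as a family on the vertices which is compatible along the edges. Since $\HH^*_K(M)\to\HH^*(M)$ is surjective, the Leray--Hirsch theorem gives the rest of (a), and shows that $\HH^*_K(M)$ has Poincar\'e series $p_Mp_{BK}$.

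For (b), take the Euler characteristic of the resolution in each degree $q$, and use that $\sum_{D(c)=F}(-1)^{\dim c}=(-1)^{\dim F}$.
\end{proof}

\begin{example}
Let $K=\SU(3)$, with fundamental weights $\omega_1,\omega_2$. It is shown in \cite[Section 4]{ppvs} that the triangle with vertices $0,\omega_1,\omega_2$ and the lattice $\Lambda$ come from a multiplicity free manifold $M$. The local model at $0$ is $\SL(3)/\SL(2)$, and those at the other two vertices are modules. The group $I_F$ is $\mathrm U(2)$ at $\omega_1$ and $\omega_2$, it is $\SU(2)$ at $0$ and on the two edges through $0$, it is $\mathrm U(1)$ on the third edge, and it is trivial in the interior. With a variable $q$ of degree $2$, Theorem~\ref{thm:ring}(b) gives
\begin{align*}
p_M&=(1-q^2)(1-q^3)\left(\frac{2}{(1-q)(1-q^2)}+\frac{1}{1-q^2}-\frac{2}{1-q^2}-\frac1{1-q}+1\right)\\
&=1+q+q^2+q^3+q^4+q^5.
\end{align*}
\end{example}

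\end{document}
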